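\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Reconstructing Arbitrary Trees and Spiders from Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In tree trace reconstruction, the labels of a known $n$-node tree must be learned from samples in which each node is deleted with constant probability. Bounds that improve on the string case were known only for a few symmetric shapes. We prove a bound for every tree, governed by a local parameter of its shape. It shows that $\exp(\mathrm{polylog}(h\Delta\log n))$ traces suffice for any tree of depth $h$ and degree $\Delta$, and that almost all trees need only $\exp(\mathrm{poly}(\log\log n))$ traces, whatever their labels. We also show that spiders with legs of length $c\log_{1/q}n$, where $0<c<1$ and $q$ is the deletion probability, have trace complexity $n^{\Theta(1)}$. This contrasts with strings, which are now known to require superpolynomially many traces. These results answer questions of Davies, R\'acz, and Rashtchian.
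\end{abstract}

\section{Introduction}

A \emph{trace} of a binary string is obtained by deleting each bit independently with probability $q$. The trace reconstruction problem asks how many traces determine the string. Davies, R\'acz, and Rashtchian~\cite{DRR} extended this problem to trees. Here $X$ is a known rooted ordered tree whose $n$ non-root nodes carry unknown binary labels. Each non-root node is deleted independently with a known constant probability $q\in(0,1)$, in one of two ways.

\begin{itemize}
\item \textbf{Tree Edit Distance (TED) model.} The children of a deleted node take its place, in order, among the children of its parent.
\item \textbf{Left-Propagation model.} Follow left-most children from the deleted node down to a leaf. Each label below the deleted node on this path moves up one step, and the leaf is removed.
\end{itemize}

Their paper treats complete $k$-ary trees and \emph{$(n,d)$-spiders}, which consist of $n/d$ paths (legs) of $d$ nodes each, attached to the root. It closes by asking for a bound on general trees in terms of size, depth, and degree, and for the features of the shape that matter. It also asks whether $\mathrm{poly}(n)$ traces suffice for spiders with $d=c\log_{1/q}n$ and $c<1$.

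Both questions have become sharper since. Paths and stars are strings, and strings are now known to need superpolynomially many traces. Any polynomial bound for a tree must therefore come from its shape. We identify a property of the shape that gives far better than polynomial bounds and holds for almost all trees, and we settle the question on spiders.

\subsection{Related Work}

\subsubsection*{Results on string trace reconstruction}

Let $T_q(n)$ be the number of traces needed to reconstruct every $n$-bit string with probability $2/3$. The problem goes back to Batu, Kannan, Khanna, and McGregor~\cite{BKKM}. After the bounds $\exp(O(n^{1/3}))$~\cite{DOS,NP} and $\exp(\widetilde O(n^{1/5}))$~\cite{Chase}, Burudgunte, Valiant, and Wang~\cite{BVW} proved a quasipolynomial bound. A manuscript of OpenAI~\cite{OAIup} lowers it to $\exp(O(\log^3 n\,(\log\log n)^6))$ for fixed $q$, and to $\mathrm{poly}(n)$ for $q\le n^{-\eps}$. We use the following result for our lower bounds only.

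\begin{theorem}[\cite{OAIlow}]\label{thm:known}
If $q=q(n)$ satisfies $q^3\log n\to\infty$, then $T_q(n)\ge n^{c\log(q^3\log n)}$ for every fixed $0<c<1/(4\log 2)$ and all large $n$.
\end{theorem}

\subsubsection*{Results on trees}

Reading a tree trace in preorder gives a string trace, so no tree is harder than a string of the same length (see the discussion in~\cite{DRR}). To our knowledge, the resulting quasipolynomial bound in $n$ was the best available for general shapes, and also for spiders with $d=c\log_{1/q}n$. Methods specific to such spiders give $\exp(\widetilde O(n^{(1-c)/3}))$ traces~\cite{DRR,SY}. For complete $k$-ary trees in the TED model, \cite{DRR} gives $\exp(O(k\log_k n))$ traces, and a better bound for large $k$. Brailovskaya and R\'acz~\cite{BR} extend this type of bound to trees whose degrees are constant on each level.

\subsection{Our Results}

Throughout, $C$ is an absolute constant, logarithms are natural, and $O(\cdot)$ may depend on $q$. \emph{With high probability} means with probability at least $1-O(1/n)$. Our bounds hold for every labeling. They concern the number of traces, and we make no claim about running time.

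\subsubsection{Arbitrary trees}

List the non-root nodes in preorder. The subtree of each node is then an interval of this list.

\begin{definition}
The \emph{granularity} $g(X)$ is the least positive integer $g$ such that every interval of $\ell\ge g$ nodes contains the entire subtree of some node having at least $\ell^{3/4}$ nodes.
\end{definition}

Paths and stars have granularity about $n$. The next theorem says that a tree can be hard only if its preorder has a long stretch containing no large subtree.

\begin{theorem}\label{thm:tree}
In the TED model, $\exp\big(O(\log^C(g(X)+\log n))\big)$ traces suffice to reconstruct any tree $X$ with high probability. In the Left-Propagation model, the same holds with $g(X)+h$ in place of $g(X)$, where $h$ is the depth of $X$.
\end{theorem}

\begin{corollary}\label{cor:depth}
In both models, any tree of depth $h$ in which every node has at most $\Delta$ children can be reconstructed with high probability from $\exp\big(O(\log^C(h\Delta\log n))\big)$ traces.
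\end{corollary}

This is $n^{o(1)}$ whenever $h\Delta\le\exp((\log n)^{1/(2C)})$, with no symmetry assumption. Small depth is not needed in the TED model: a typical ordered tree has depth of order $\sqrt n$, and it is still easy.

\begin{corollary}\label{cor:random}
For all but an $O(1/n)$ fraction of ordered trees with $n$ non-root nodes, every labeling can be reconstructed with high probability from $\exp(O((\log\log n)^C))$ TED traces.
\end{corollary}

\subsubsection{Spiders}

The two models coincide on spiders. Spiders with short legs have granularity about $n$, so they need a different argument.

\begin{theorem}\label{thm:spider}
For $d\le\log_{1/q}n$, an $(n,d)$-spider can be reconstructed with high probability from $\exp\big(O(d\,(\log n/d)^C)\big)$ traces. In particular, $\mathrm{poly}(n)$ traces suffice when $d=c\log_{1/q}n$ for a fixed $c\in(0,1]$.
\end{theorem}

\subsubsection{Lower bounds}

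Simple reductions show that neither polynomial dependence on the granularity nor a subpolynomial bound for these spiders is possible.

\begin{proposition}\label{prop:lower}
In the TED model:
\begin{enumerate}
\item[(a)] A tree containing a path of $L$ non-root nodes with one child each needs at least $T_q(L)=L^{\Omega(\log\log L)}$ traces. In particular, almost all ordered trees need $(\log n)^{\omega(1)}$ traces.
\item[(b)] An $(n,d)$-spider needs at least $T_{q^d}(n/d)$ traces. This is $\Omega(n^{1-c}/\log n)$ for $d=c\log_{1/q}n$ with $0<c<1$, and it is $n^{\Omega(\log\log n)}$ for $d\le(\frac13-\eps)\log_{1/q}\log n$ with fixed $\eps>0$.
\end{enumerate}
\end{proposition}

\subsection{Overview of the Tree Algorithm}

We learn the labels in preorder. To learn one label, we first locate its neighborhood in a trace using the shape alone. Counting nodes over a distance $\ell$ gives a position up to an error of about $\sqrt\ell$. Small granularity supplies a nearby subtree that is much larger than this error, and we look for a node of the trace with about the right position and size. We may find the wrong node. However, subtrees that overlap are nested, so any node we find ends almost where the intended one does. The error thus shrinks by a power, and $O(\log\log n)$ rounds reduce it to $\mathrm{poly}(g+\log n)$. What remains is a string problem with a small random shift.

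The scheme of aligning first and then solving a shifted problem comes from work on random strings~\cite{PZ,HPPZ,Rub}. There the alignment uses the random labels. Here the labels are adversarial, and the nesting of subtrees replaces them.

\subsection{Overview of the Spider and String Techniques}

We treat each leg as one symbol, which is lost with probability $q^d$. A surviving leg yields an unbiased estimate of any one of its labels, of size $e^{O(d)}$. This is a string problem with rare deletions and very large noise.

Both reductions lead to Theorem~\ref{thm:string} below, a string theorem that tolerates shifts and unbiased noise. The theorems stated in~\cite{BVW,OAIup} concern exactly observed traces of a whole string, so we prove the version we need. The method is theirs. The induction that repeatedly squares a length scale, and the use of products of Fourier transforms to compare phases, are due to~\cite{BVW}. The four-factor comparison, and the use of generating functions of the source string, appear in~\cite{OAIup}. Our proof is short because we do not optimize $C$. The point for spiders is that when $q^d=n^{-c}$, the induction has $O(1)$ steps. The resulting statistic has bounded degree, so the noise costs only a polynomial factor.

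\subsection{Outline}

Section~\ref{sec:prelim} contains preliminaries and states the string theorem. Section~\ref{sec:tree} treats general trees, and Section~\ref{sec:spider} treats spiders and the lower bounds. Section~\ref{sec:string} proves the string theorem and can be read independently of the two before it. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Write $p=1-q$. We identify the non-root nodes of $X$ with $1,\dots,n$ in preorder, and write $x=x_1\cdots x_n$ for their labels. The subtree of $u$ is the interval $[u,e(u)]$, of size $s(u)=e(u)-u+1$. Two such intervals are either disjoint or nested. For a set $A$ of nodes, $N(A)$ is the number of nodes of $A$ that are not deleted.

\subsection{Subtrees of Traces}

Put $a=0$ in the TED model and $a=h$ in the Left-Propagation model. In the latter, deletions are associative~\cite{DRR}, and we carry them out in reverse preorder.

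\begin{lemma}\label{lem:shape}
Let $Y$ be a trace of $X$. The labels of $Y$ in preorder are the undeleted bits of $x$. Each non-root node of $Y$ is the image of a distinct node $u$ of $X$. If the subtree of the image occupies positions $k,\dots,k'$ of $Y$, then
\[
k'=N([1,e(u)]),\qquad |k-N([1,u])|\le a,\qquad |(k'-k+1)-N([u,e(u)])|\le a .
\]
Whether $u$ has an image, and the pair $(k,k')$, depend only on the deletions in $[1,e(u)]$. The node $u$ has an image if it is not deleted and $N([u,e(u)])>a$.
\end{lemma}

\begin{proof}
A TED deletion preserves preorder and ancestry among the remaining nodes, which gives all the claims in that model.

In the Left-Propagation model, a path of left-most children is contiguous in preorder. So deleting $v$ removes exactly the label $x_v$ from the list of labels, and it removes from the shape the first leaf of the current subtree of $v$. The image of $u$ is the node $u$ of the shape, if it remains. The deletions in $[u,e(u)]$ leave $N([u,e(u)])$ nodes in its subtree. After that, only deleted ancestors of $u$ can remove nodes from this subtree, and there are fewer than $h$ of them. As long as $u$ remains, each deletion in $[1,e(u)]$ removes a node of $[1,e(u)]$, chosen without reference to later nodes. Deletions after $e(u)$ remove only later nodes. The claims follow.
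\end{proof}

\subsection{Noisy and Shifted String Traces}

\begin{definition}
A \emph{$B$-noisy trace} of a binary string is obtained by deleting each bit with probability $q$, and replacing each remaining bit by a real random variable of absolute value at most $B$ whose mean is that bit. All choices are independent. The laws of these variables may be unknown and may depend on the position.
\end{definition}

An ordinary trace is $1$-noisy. In the next theorem $q$ need not be constant.

\begin{theorem}\label{thm:string}
Let $0<q\le q_0<1$, $B\ge1$, and $L\ge2$, and put
\[
K=C_0\log(2B/q)\Big(1+\frac{\log L}{\log(2/q)}\Big)^{C},
\]
where $C_0$ is a large constant depending only on $q_0$. There is an integer $M\ge L$, depending only on these parameters, with the following property. Let $x\in\{0,1\}^n$, and suppose that the bits before position $t_0$ are known. Each sample is obtained by drawing $\tau$ from a known distribution and then a $B$-noisy trace of $x_{\tau+1}\cdots x_n$. Assume that either $t_0\le M$ and $\tau=0$, or
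\[
\Pr[\,t_0-M-L\le\tau\le t_0-M\,]\ge1-e^{-30K}.
\]
Then $e^{O(K)}\log(2/\delta)$ independent samples determine $x_{t_0}$ with error probability at most $\delta$.
\end{theorem}

\section{Reconstructing Arbitrary Trees}\label{sec:tree}

\subsection{Proof of Theorem~\ref{thm:tree} Concerning Trees of Small Granularity}

Let $L=\max\{(g(X)+a)^3,\log n,L_0\}$, where $L_0$ is a large constant depending on $q$.

\begin{lemma}\label{lem:locate}
For every $b\in\{0,\dots,n\}$ there is a procedure that looks only at the shape of a trace and either rejects or outputs an index $j$. It accepts with probability at least $L^{-O(1)}$. Conditioned on acceptance, the labels after position $j$ are distributed as a trace of $x_{\tau+1}\cdots x_n$, where the law of $\tau$ depends only on the shape of $X$, and
\[
\Pr[\,b-L\le\tau\le b\,]\ge1-\exp(-L^{0.05}).
\]
\end{lemma}

\begin{proof}
If $b\le L$, output $j=0$. Otherwise put $\ell_0=b$ and $\ell_i=\lceil\ell_{i-1}^{4/5}\rceil$, and let $I$ be the first index with $\ell_I\le L/3$. Then $I=O(\log\log n)$ and $\ell_I\ge(L/3)^{4/5}$. In particular $\ell_I\ge g(X)$ and $\ell_I^{0.55}\ge a$. For $1\le i\le I$, fix a node $v_i$ whose subtree lies in $(b-2\ell_i,b-\ell_i]$ and has size at least $\ell_i^{3/4}$. Put $e_i=e(v_i)$ and $e_0=0$.

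\emph{The procedure.} Set $j_0=0$. In round $i$, a node of the trace whose subtree occupies positions $k,\dots,k'$ is a \emph{match} if $k'>j_{i-1}$ and
\[
|k-j_{i-1}-p(v_i-e_{i-1})|\le\ell_{i-1}^{0.57},\qquad |(k'-k+1)-p\,s(v_i)|\le2\ell_i^{0.55}.
\]
If there is no match, reject. Otherwise let $j_i$ be the least $k'$ among the matches. After round $I$, output $j_I$.

\emph{Independence.} Put $\tau_0=0$, and let $\tau_i$ be the least $e(u)$ over nodes $u$ whose image is a match in round $i$. By Lemma~\ref{lem:shape}, $j_i=N([1,\tau_i])$ and $\tau_i>\tau_{i-1}$. By the same lemma and induction on $i$, the event $\{\tau_i=t\}$ depends only on the deletions in $[1,t]$. Given $\tau_I=t$, the labels after position $j_I$ therefore form a trace of $x_{t+1}\cdots x_n$. We take $\tau=\tau_I$.

\emph{Accuracy.} Let $\mathcal E$ be the event that, for every $0\le i\le I$, every interval of nodes $A\subseteq(b-3\ell_i,b]$ satisfies $|N(A)-p|A||\le\ell_i^{0.55}$. Hoeffding's inequality gives
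\[
\Pr[\mathcal E^c]\le\sum_i18\ell_i^2\exp(-2\ell_i^{0.1}/3)\le\exp(-L^{0.07}).
\]
Assume $\mathcal E$. We show by induction that $|\tau_i-e_i|\le\ell_i^{0.56}$ whenever round $i$ succeeds, and that round $i$ succeeds if it is reached and $v_i$ is not deleted.

By the inductive hypothesis, $b-3\ell_{i-1}<\tau_{i-1}<b-3\ell_i$. Hence, for every $u\in(b-3\ell_i,b]$,
\begin{equation}\label{eq:count}
|N([1,u])-j_{i-1}-p(u-e_{i-1})|\le\ell_{i-1}^{0.55}+\ell_{i-1}^{0.56}.
\end{equation}
Together with $\mathcal E$ and Lemma~\ref{lem:shape}, this shows that the image of $v_i$ is a match if $v_i$ is not deleted.

Now let the image of $u$ be any match. Since $N([1,u])$ is monotone in $u$, applying \eqref{eq:count} at $v_i\pm\lfloor\ell_{i-1}^{0.58}\rfloor$ shows that
\[
|u-v_i|\le\ell_{i-1}^{0.58}\le\ell_i^{0.725}.
\]
Likewise, apply $\mathcal E$ to the two intervals starting at $u$ with lengths $s(v_i)\pm\lfloor5\ell_i^{0.55}/p\rfloor$, both of which lie in $(b-3\ell_i,b]$. This gives $|s(u)-s(v_i)|\le5\ell_i^{0.55}/p\le\ell_i^{0.56}$. Both subtrees thus have more than $|u-v_i|$ nodes, so they intersect, and so they are nested. The right endpoints of nested intervals differ by at most the difference of their lengths. Hence $|e(u)-e_i|\le\ell_i^{0.56}$, completing the induction.

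The procedure therefore accepts with probability at least $p^I-\Pr[\mathcal E^c]\ge L^{-O(1)}$, as $L\ge\log n$. If it accepts and $\mathcal E$ holds, then $\tau_I\in[b-3\ell_I,b]\subseteq[b-L,b]$. Dividing $\Pr[\mathcal E^c]$ by the acceptance probability proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Apply Theorem~\ref{thm:string} with $B=1$ and $q_0=q$, so that $K=O(\log^CL)$. For large $L_0$ we have $\exp(-L^{0.05})\le e^{-30K}$. We determine $x_{t_0}$ for $t_0=1,\dots,n$ in turn. If $t_0\le M$, the samples are the preorder label strings of the traces. Otherwise they are the suffixes produced by Lemma~\ref{lem:locate} with $b=t_0-M$. In both cases the hypothesis of Theorem~\ref{thm:string} holds.

Take $\delta=n^{-2}$. By a Chernoff bound, $L^{O(1)}e^{O(K)}\log n=e^{O(K)}$ traces provide enough accepted samples for every $t_0$ with high probability. The same traces can be used for all $t_0$. Indeed, a first error can occur only at a test that was given the correct earlier labels, and a union bound covers these $n$ tests.
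\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:depth} and~\ref{cor:random} Concerning Specific Families}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
It suffices to show that $g(X)\le(4h\Delta)^4$. Let $A$ be an interval of $\ell$ nodes. A node of $A$ whose subtree is not contained in $A$ is an ancestor of the node just after $A$, so there are at most $h$ such nodes. The rest of $A$ is covered by the maximal subtrees contained in $A$. The parent of each of these is a proper ancestor of the first node of $A$ or of the node just after $A$. Hence there are at most $2h\Delta$ of them. The largest has at least $(\ell-h)/(2h\Delta)$ nodes, which is at least $\ell^{3/4}$ when $\ell\ge(4h\Delta)^4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
We show that $g(X)=O(\log^4n)$ with high probability for a uniformly random $X$. The numbers of children, listed in preorder, are i.i.d.\ with $\Pr[j]=2^{-j-1}$, conditioned on encoding a tree with $n+1$ nodes. This event has probability $\Theta(n^{-3/2})$, by the asymptotics of the Catalan numbers.

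Read from any position, the unconditioned sequence encodes consecutive trees with i.i.d.\ sizes $S_1,S_2,\dots$, where $\Pr[S_1=j]=\Theta(j^{-3/2})$. Under the conditioning, those that lie within an interval of nodes are subtrees of $X$. Given $m$, let $k=\lceil\sqrt m\rceil$. Some $S_i$ with $i\le k$ is at least $m$ with probability at least a constant $c_1>0$. By truncation and Markov's inequality,
\[
\Pr[S_1+\dots+S_k>Dm]\le k\Pr[S_1>Dm]+\frac{k\,\E[S_1;S_1\le Dm]}{Dm}=O(D^{-1/2}).
\]
So for a large constant $D$, a block of $Dm$ positions contains a subtree of size at least $m$ with probability at least $c_1/2$. An interval of length $\ell$ contains $\Omega(\ell^{1/4})$ disjoint blocks for $m=\lceil\ell^{3/4}\rceil$, and they all fail with probability $\exp(-\Omega(\ell^{1/4}))$. Once $\ell$ exceeds a large multiple of $\log^4n$, this absorbs both the conditioning and a union bound over intervals.
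\end{proof}

\section{Reconstructing Spiders}\label{sec:spider}

A trace of a spider lists the string traces of its legs from left to right, omitting those that are empty.

\subsection{Proof of Theorem~\ref{thm:spider} Concerning Spiders with Short Legs}

Consider a leg with labels $a_1,\dots,a_d$ and trace $b_1,\dots,b_k$. We use the basic identity of mean-based algorithms~\cite{DOS,NP}:
\[
\E\Big[\frac1p\sum_{j=1}^kb_j\Big(\frac{z-q}{p}\Big)^{j-1}\Big]=\sum_{i=1}^da_iz^{i-1}.
\]
It holds because node $i$ survives with probability $p$, and each earlier node contributes a factor $q+p\cdot\frac{z-q}{p}=z$. Let $\beta_i$ be $1-q^d$ times the coefficient of $z^{i-1}$ in the random polynomial on the left. This polynomial vanishes when the trace is empty. Hence $\E[\beta_i\mid k\ge1]=a_i$. Also $|\beta_i|\le d(2/p)^d\le(4/p)^d=:B$.

Fix $i$ and replace each leg of a spider trace by its value $\beta_i$. The legs are independent. The result is therefore a $B$-noisy trace, with deletion probability $q^d$, of the string formed by the $n/d$ labels at depth $i$. Apply Theorem~\ref{thm:string} with this deletion probability, $q_0=q$, $L=n$, and $\tau=0$. Since $M\ge n$, the theorem applies to every position. Both $\log(2/q^d)$ and $\log(2B/q^d)$ are $\Theta(d)$, so
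\[
K=O\big(d(1+\log n/d)^C\big)=O\big(d(\log n/d)^C\big).
\]
Taking $\delta=n^{-2}$ and a union bound over the $n$ labels proves the theorem. \qed

\begin{remark}
Theorems~\ref{thm:tree} and~\ref{thm:spider} remain true if each surviving label is also flipped independently with a known constant probability $\eta<1/2$. Replacing each observed label $b$ by $(b-\eta)/(1-2\eta)$ restores its mean and changes $B$ by a constant factor.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:lower} Concerning Lower Bounds}

For (a), write an unknown string on the path and label all other nodes $0$. A trace of the tree can be simulated from a trace of the string, so Theorem~\ref{thm:known} applies. In the i.i.d.\ sequence from the proof of Corollary~\ref{cor:random}, a run of $\lfloor\frac18\log_2n\rfloor$ ones is absent with probability $\exp(-\Omega(\sqrt n))$. So almost all ordered trees contain such a path with $L=\Omega(\log n)$.

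For (b), let $m=n/d$ and $q'=q^d$, and give all nodes of the $j$th leg the $j$th bit of an unknown $m$-bit string. A spider trace can be simulated from a trace of this string with deletion probability $q'$: turn each surviving bit into a leg whose length is $\mathrm{Bin}(d,p)$ conditioned to be positive. The last claim now follows from Theorem~\ref{thm:known}, since in that range $(q')^3\log m\ge(1-o(1))(\log n)^{3\eps}$.

For the remaining claim, compare $0^k1^{m-k}$ with $0^{k+1}1^{m-k-1}$, where $k=\lfloor m/2\rfloor$; examples of this kind go back to~\cite{BKKM}. Each trace is a pair of independent binomial counts. The $\chi^2$-divergence of $\mathrm{Bin}(k,1-q')$ from $\mathrm{Bin}(k+1,1-q')$ is $(1-q')/((k+1)q')$, and similarly for the ones. The two trace laws thus have squared Hellinger distance $O(1/(mq'))$, so $\Omega(mq')=\Omega(n^{1-c}/\log n)$ traces are needed. \qed

\section{Reconstructing Strings from Noisy and Shifted Traces}\label{sec:string}

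\subsection{String Algorithm Preliminaries}

We regard a string $\xi$ as a function on $\mathbb Z$, extended by zeros. A \emph{pattern} is a rooted tree with a complex weight $u_e$ of positive real part on each edge. Its \emph{signal} on $\xi$ is
\[
f^\xi(t)=\sum\ \prod_{i}\xi(t_i)\prod_{e=(i,i')}e^{-u_e(t_i-t_{i'})}.
\]
The sum is over assignments of integer times $t_i$ to the vertices in which the root has time $t$ and every child $i'$ is strictly earlier than its parent $i$. Thus $f^\xi(t)$ depends only on the bits up to $t$, and it vanishes if $\xi(t)=0$.

Suppose the pattern has at most $r$ vertices and $\re u_e\ge1/W$ for all $e$, where $W\ge1$. Summing over the gaps gives $|f^\xi(t)|\le W^r$. A term involving a time $t_i\le t-m$ has gaps summing to at least $m$. Hence
\begin{equation}\label{eq:memory}
\text{changing bits at positions $\le t-m$ changes $f^\xi(t)$ by at most }(2W)^re^{-m/(2W)}.
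\end{equation}

For a bounded function $f:\mathbb Z\to\mathbb C$, a \emph{chain} of $f$ is a function
\[
f'(t)=\sum_{m_1,\dots,m_k\ge1}e^{-u_1m_1-\dots-u_km_k}\,F_0(t)F_1(t-m_1)\cdots F_k(t-m_1-\dots-m_k).
\]
Here $0\le k\le3$, each $F_i$ is a nonempty product of copies of $f$ and $\bar f$, and there are at most four copies in total. Since $\xi^2=\xi$, multiplying two signals amounts to identifying the roots of their patterns. A chain of the signal of an $r$-vertex pattern is therefore the signal of a pattern with at most $4r$ vertices. Its edge weights are the old ones, their conjugates, and $u_1,\dots,u_k$.

\subsection{Proof of Theorem~\ref{thm:string} Concerning a Single Bit}

The theorem follows from the existence of one separating statistic for each pair of strings.

\begin{proposition}\label{prop:stat}
In the setting of Theorem~\ref{thm:string}, there are $W\ge100L$ and an integer $r\ge1$ with $(2W)^r\le e^K$, depending only on the parameters, such that the following holds. Let $x$ and $y$ first differ at $t_0$. Then there are a pattern with at most $r$ vertices and all $\re u_e\ge1/W$, a number $v$ with $\re v=1/W$ and $|\im v|\le13/W$, and a statistic $Z$, such that:
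\begin{enumerate}
\item[(i)] $S:=\sum_{t\ge t_0}(f^x(t)-f^y(t))e^{-v(t-t_0)}$ satisfies $|S|\ge e^{-K}$;
\item[(ii)] on a $B$-noisy trace of any string $\xi$, we have $|Z|\le e^K$ and $\E Z=\sum_tf^\xi(t)e^{-vt}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Put $M=\lceil20KW\rceil$. For a statistic $Z$ from the proposition, let $\mu(\xi)$ be its mean on one sample from $\xi$. Let $\xi^\tau$ be $\xi$ with its first $\tau$ bits set to zero. By (ii),
\[
\mu(\xi)=\E_\tau\sum_tf^{\xi^\tau}(t)e^{-v(t-\tau)},
\]
which we can compute for any given $\xi$.

We claim that $|\mu(x)-\mu(y)|\ge e^{-22K}$ for the statistic belonging to $x$ and $y$. If $\tau=0$ and $t_0\le M$, the difference is $e^{-vt_0}S$, and the claim is clear. Otherwise fix $\tau\in[t_0-M-L,t_0-M]$. Only times $t\ge t_0$ contribute to the difference. By \eqref{eq:memory}, its value for this $\tau$ is $e^{-v(t_0-\tau)}(S+\theta_\tau)$, where
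\[
|\theta_\tau|\le4We^{K-M/(2W)}\le4e^{-8K}.
\]
As $|v|L\le0.14$, we have $|e^{-v(t_0-\tau-M)}-1|\le1/6$. Also $|e^{-vM}|\ge e^{-20K-1}$. The remaining values of $\tau$ contribute at most $2e^{-29K}$. Averaging over $\tau$ proves the claim.

Call a string a \emph{candidate} if it agrees with the known bits and vanishes after position $t_0+2M$. Let $\tilde x$ be the candidate obtained by truncating the true string $x$. For each of our statistics,
\[
|\mu(x)-\mu(\tilde x)|\le2We^{K-2M/W}+2e^{-29K}\le e^{-28K}.
\]
For every pair of candidates that differ at $t_0$, estimate the mean of their statistic to within $e^{-22K}/4$. There are $2^{O(M)}$ pairs and $M=e^{O(K)}$. By Hoeffding's inequality, $e^{O(K)}\log(2/\delta)$ samples make all estimates this accurate with probability $1-\delta$. Then the means of $\tilde x$ are within $e^{-22K}/2$ of all the estimates. By the claim, no candidate with the wrong bit at $t_0$ has this property.
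\end{proof}

\subsection{Proof of Proposition~\ref{prop:stat}}

The following lemma passes from a difference visible at scale $W$ to one visible at any larger scale $1/\sigma$. We prove it in Section~\ref{sec:zoom}.

\begin{lemma}\label{lem:zoom}
Let $f,g:\mathbb Z\to\mathbb C$ be bounded by $R\ge1$ and agree on $t<0$. Let $W\ge1$, $0<\sigma\le1/(2W)$, and $0<\eps\le1$. Suppose that
\[
\Big|\sum_t(f(t)-g(t))e^{-vt}\Big|\ge\eps\qquad\text{for some $v$ with }\re v=1/W,\ |\im v|\le13/W.
\]
Then there are a chain with all $\re u_i=\sigma$ and $|\im u_i|\le13/W$, and a number $v'$ with $\re v'=\sigma$ and $|\im v'|\le13\sigma$, such that the corresponding functions $f',g'$ satisfy
\[
\Big|\sum_t(f'(t)-g'(t))e^{-v't}\Big|\ge(\eps\sigma/R)^{C_1},
\]
where $C_1$ is an absolute constant.
\end{lemma}

We use the Poisson inequality in the following form. If $D\not\equiv0$ is analytic and bounded by $R_1$ on a closed half-plane, then the average of the nonnegative function $\log(R_1/|D|)$ over the boundary, against the Poisson kernel of an interior point $v$, is at most $\log(R_1/|D(v)|)$.

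\subsubsection*{Choosing the scales}

Put $p_0=1-q_0$, $A=1000/p_0$, $\Lambda=\log(2/q)$, and
\[
J=\Big\lceil\log_2\Big(1+\frac{\log(100L)}{\Lambda}\Big)\Big\rceil,\qquad r=4^J,\qquad W_j=Arq\,(2/q)^{2^j}\quad(0\le j\le J).
\]
Then $W_0=2Ar$ and $W_{j+1}=W_j^2/(Arq)\ge2W_j$. Also $W:=W_J\ge100L$, and $2^J\le16(1+\log L/\Lambda)$. Below, implied constants depend only on $q_0$. Note that $\log W_j=O(2^J\Lambda)$ for all $j$.

\subsubsection*{Proving (i)}

Start with the one-vertex pattern, and let $D(v)=\sum_{t\ge0}(x(t_0+t)-y(t_0+t))e^{-vt}$. We have $|D(2)|\ge1/2$, and $|D|\le2W_0$ on $\re v\ge1/W_0$. The boundary segment $|\im v|\le1/W_0$ of this half-plane has Poisson measure $\Omega(1/W_0)$ from the point $2$. So it contains a point at which $|D|\ge\eps_0:=\exp(-O(W_0\log W_0))$.

For $j=0,\dots,J-1$, apply Lemma~\ref{lem:zoom} to the current signals $f^x(t_0+\cdot)$ and $f^y(t_0+\cdot)$. Use scale $W_j$, $\sigma=1/W_{j+1}$, and $R=W_j^{4^j}$. This gives a new pattern with at most $4^{j+1}$ vertices and a lower bound $\eps_{j+1}$ satisfying
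\[
\log(1/\eps_{j+1})\le C_1\big(\log(1/\eps_j)+O(8^J\Lambda)\big).
\]
Thus $\log(1/\eps_J)=O((16C_1)^J\Lambda)$. For suitable $C$ and $C_0$, this is at most $K$, and also $(2W)^r\le e^K$.

\subsubsection*{Proving (ii)}

Expand $\sum_tf^\xi(t)e^{-vt}$ according to the relative order of the times of the vertices, allowing ties. This gives at most $r^r$ sums of the form
\begin{equation}\label{eq:multi}
\sum_{0=s_0<s_1<\dots<s_m}\ \prod_{i=1}^m\xi(s_i)\,z_i^{s_i-s_{i-1}},\qquad m\le r.
\end{equation}
Here $z_i=e^{-\alpha_i}$, and $\alpha_i$ is the sum of $v$ and the weights of the edges that span the $i$th gap.

Each of these at most $r$ summands $u$ has $\re u=1/W_{j+1}$ and $|\im u|\le13/W_j$ for some $j$. Hence $q(\im u)^2\le169\re u/(Ar)$. Write $\alpha_i=\rho+\mathrm i\phi$. By Cauchy--Schwarz, $q\phi^2\le169\rho/A\le p_0\rho/4$. Also $1/W\le\rho\le r/W_0\le p_0$. Therefore
\[
p^2-|z_i-q|^2=(1-e^{-\rho})(1+e^{-\rho}-2q)-2qe^{-\rho}(1-\cos\phi)\ge\frac{p_0\rho}2-q\phi^2\ge\frac{p_0}{4W}.
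\]
So $\omega_i=(z_i-q)/p$ satisfies $|\omega_i|\le1-p_0/(8W)$. On a noisy trace $Y_1,Y_2,\dots$, consider
\[
\sum_{0=j_0<j_1<\dots<j_m}\ \prod_{i=1}^m\frac{z_i}{p}\,Y_{j_i}\,\omega_i^{j_i-j_{i-1}-1}.
\]
Its mean is \eqref{eq:multi}. Indeed, each selected position $s_i$ survives with probability $p$ and then has mean $\xi(s_i)$, while each position strictly between $s_{i-1}$ and $s_i$ contributes the independent factor $q+p\omega_i=z_i$. Its absolute value is at most $(8BW/p_0^2)^r$. Let $Z$ be the sum of these statistics over all orders. Then
\[
\log|Z|\le r\log(8rBW/p_0^2)=O(8^J\log(2B/q)),
\]
which is at most $K$ for suitable $C$ and $C_0$. \qed

\subsection{Proof of Lemma~\ref{lem:zoom}}\label{sec:zoom}

All constants in this subsection are absolute. Put $H=\log(R/(\eps\sigma))\ge\log2$ and $\kappa=A_1H$, where $A_1$ is a large constant chosen at the end. Let $N=\sqrt\kappa/\sigma$ and $w(t)=e^{-t^2/(2N^2)}$. Define
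\[
F(\omega)=\sum_tw(t)f(t)e^{-\mathrm i\omega t},\qquad G(\omega)=\sum_tw(t)g(t)e^{-\mathrm i\omega t},\qquad D(v)=\sum_{t\ge0}w(t)(f(t)-g(t))e^{-vt}.
\]
Then $D(\mathrm i\omega)=F(\omega)-G(\omega)$. The functions $F$ and $G$ on the real line, and $D$ on $\re v\ge0$, are bounded by $R_1=2R(1+3N)$.

\subsubsection*{The transforms differ at most frequencies}

For a standard normal variable $\zeta$, we have $\E e^{\zeta t/N}=1/w(t)$. More precisely,
\[
w(t)\,\E\big[e^{\zeta t/N};|\zeta|>N/(2W)\big]=\Pr\big[|\zeta+t/N|>N/(2W)\big].
\]
Since $N/W\ge2\sqrt\kappa$, this probability is at most $2e^{-\kappa/8}$ for $0\le t\le N^2/(4W)$. For larger $t$ we use the decay of $e^{-t/W}$. Hence the sum in the hypothesis differs from $\E[D(v-\zeta/N);|\zeta|\le N/(2W)]$ by at most $12RWe^{-\kappa/8}$, which is at most $\eps/2$ for large $A_1$. So $|D(v_1)|\ge\eps/2$ for some $v_1$ with $1/(2W)\le\re v_1\le3/(2W)$ and $|\im v_1|\le13/W$.

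The Poisson kernel of $v_1$ is at least $W/1500$ on $|\omega|\le2/W$. Put $\gamma=R_1(\eps/(2R_1))^{6000}\le1$, and call $\omega\in[-2/W,2/W]$ \emph{good} if $|F(\omega)-G(\omega)|\ge\gamma$. By the Poisson and Markov inequalities, the rest of this interval has length at most $1/(4W)$. Consequently there is a good $b_0$ with $|b_0|\le1/W$. Moreover, for every $|b|\le1/W$ we can fix $a_b$ such that $a_b$ and $a_b+b$ are both good.

\subsubsection*{Some product of transforms differs}

Consider the following products, for good $\omega$ and for $|b|,|b'|\le1/W$ with $|b-b'|\le\sigma$:
\begin{gather*}
F(\omega)\overline{F(\omega)},\qquad F(a_{b_0}+b_0)\overline{F(a_{b_0})}\,\overline{F(b_0)},\\
F(a_b+b)\overline{F(a_b)}\,\overline{F(a_{b'}+b')}F(a_{b'}).
\end{gather*}
Let $\delta=c\gamma^5\sigma/R_1$ for a small constant $c$. We claim that one of these products changes by more than $\delta$ when $F$ is replaced by $G$.

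Suppose not. At a good $\omega$, one of $|F(\omega)|$ and $|G(\omega)|$ is at least $\gamma/2$. By the first product, both are at least $\gamma/3$, and $\chi=G/F$ satisfies $|\chi(\omega)|^2=1+O(\delta/\gamma^2)$. Put $\psi(b)=\chi(a_b+b)\overline{\chi(a_b)}$. The product of four factors gives $\psi(b)\overline{\psi(b')}=1+O(\delta/\gamma^4)$. Comparing with the case $b=b'$, we get
\[
\psi(b)=\psi(b')+O(\delta/\gamma^4)\qquad\text{whenever }|b-b'|\le\sigma.
\]
Now $\psi(0)=|\chi(a_0)|^2=1+O(\delta/\gamma^2)$, and we can walk from $0$ to $b_0$ in at most $2/\sigma$ such steps. So $\psi(b_0)=1+O(\delta/(\sigma\gamma^4))$. The product of three factors gives $\psi(b_0)\overline{\chi(b_0)}=1+O(\delta/\gamma^3)$. It follows that
\[
|F(b_0)-G(b_0)|\le R_1|1-\chi(b_0)|=O\big(R_1\delta/(\sigma\gamma^4)\big)=O(c\gamma).
\]
For small $c$ this contradicts the goodness of $b_0$, proving the claim.

\subsubsection*{Turning the product into a chain}

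The product supplied by the claim has the form
\[
\sum_{t_1,\dots,t_m}\ \prod_{i=1}^mw(t_i)f_i(t_i)e^{-\mathrm i\theta_it_i},\qquad 2\le m\le4,
\]
where $f_i\in\{f,\bar f\}$, $|\theta_i|\le2/W$, and $|\sum_i\theta_i|\le\sigma$. Split the sum according to the relative order of the $t_i$, allowing ties. There are at most $75$ orders, so for one of them the sums for $f$ and $g$ differ by at least $\delta/75$. Renumber so that this order has $t_1\ge\dots\ge t_m$. Set $\lambda_1=2\sigma$, $\lambda_m=-\sigma$, and $\lambda_i=0$ otherwise. For independent standard normal variables $\zeta_i$, completing the square gives
\[
\prod_iw(t_i)=e^{-\sigma t_1-\sigma(t_1-t_m)}\prod_ie^{\lambda_it_i}w(t_i)=e^{5\kappa/2}\,e^{-\sigma t_1-\sigma(t_1-t_m)}\ \E\prod_ie^{\mathrm i\zeta_i(t_i-\lambda_iN^2)/N}.
\]
Substitute this, and write each $t_i$ as $t_1$ minus the intervening gaps. For fixed $\zeta$, the difference of the two sums becomes $e^{5\kappa/2}$ times a number of modulus one times
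\[
S_\zeta=\sum_t(f'(t)-g'(t))e^{-v't},
\]
for a chain depending on $\zeta$. Here $v'$ and all weights of the chain have real part $\sigma$. We have $\im v'=\sum_i(\theta_i-\zeta_i/N)$, and the imaginary part of each weight is, up to sign, a sum of at most three of these terms.

Only $t\ge0$ contributes to $S_\zeta$. So the sums converge absolutely, which justifies taking the expectation outside, and $|S_\zeta|\le4R^4\sigma^{-4}\le4e^{4H}$. If all $|\zeta_i|\le3\sqrt\kappa$, then $|\zeta_i|/N\le3\sigma$. In that case $|\im v'|\le13\sigma$, and the weights have imaginary parts of size at most $3(2/W+3\sigma)\le13/W$, as required. The other values of $\zeta$ have probability at most $8e^{-9\kappa/2}$, so they contribute at most $32e^{4H-2\kappa}$.

Finally, $\log(1/\delta)=O(H+\log\kappa)$, with a constant independent of $A_1$. We can therefore fix $A_1$ so large that $32e^{4H-2\kappa}\le\delta/150$. Then some admissible $\zeta$ has
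\[
|S_\zeta|\ge e^{-5\kappa/2}\,\delta/150\ge e^{-C_1H}=(\eps\sigma/R)^{C_1}.\tag*{\qed}
\]

\section{Conclusion}\label{sec:conclusion}

We bounded the trace complexity of every tree by a quasipolynomial in its granularity and $\log n$, in the TED model, and obtained bounds in terms of depth and degree in both models. Trees of moderate depth and degree, and almost all trees in the TED model, are thus far easier than strings. Spiders with legs of length $c\log_{1/q}n$, for $0<c<1$, need polynomially many traces and no more.

\subsection{Future Directions}

\begin{enumerate}
\item \textbf{Shorter legs.} Our results do not decide whether spiders have polynomial complexity when $d$ lies between the orders $\log\log n$ and $\log n$. By Proposition~\ref{prop:lower}, a positive answer would give polynomial bounds for strings with deletion probability $n^{-o(1)}$, which are not known.
\item \textbf{Tight bounds for each tree.} Small granularity is sufficient for a small trace complexity, but we have no matching lower bound for each individual tree. An irregular shape may help alignment even when all nearby subtrees are small.
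\item \textbf{Unknown shapes.} Lemma~\ref{lem:locate} uses only the part of the shape that precedes the target. Can the shape of a tree of small granularity be learned together with its labels at a similar cost?
\end{enumerate}

\end{document}
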